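\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[comma,authoryear]{natbib}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bchi}{{\boldsymbol\chi}}
\newcommand{\bet}{{\boldsymbol\eta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Uniqueness and mass conservation]{On uniqueness and mass conservation for signed measure valued stochastic evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of R\'emillard and Vaillancourt on existence, uniqueness and mass conservation for signed measure valued equations driven by a Wiener sheet. The last two properties both come from one identity, which follows from It\^o's formula for an explicit test function. The coefficients need only be Lipschitz, and the monotonicity hypothesis of the original theorem is removed.
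\end{abstract}

\subjclass{Primary 60H15, 60G57; Secondary 60H10, 76D06}
\keywords{Signed measure; Hahn-Jordan decomposition; McKean-Vlasov equation; Wiener sheet; vorticity}

\maketitle

\section{Introduction}

The vorticity of a planar fluid takes both signs and may be concentrated on points or curves. Vortex models therefore lead to evolution equations for signed measures. When all vortices are moved by the same random environment, as in \citet{Kotelenez:1995}, the equation is stochastic. One would like to know that the initial measure determines the solution, and that positive and negative mass never cancel. The second property is called mass conservation.

\citet[Theorem 4.6]{RV} proved both properties for an arbitrary initial signed measure. They construct a solution as a limit of particle systems and identify it with the fixed point of a map defined by the characteristics. Mass conservation then comes from the theorem of \citet{Kunita} that the characteristics form a flow of homeomorphisms. Uniqueness comes from an energy estimate in a Sobolev space of negative order, under a monotonicity inequality which is one of the hypotheses.

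Several other approaches to uniqueness are available. \citet{KX} treat solutions with square integrable densities. \citet{CG} treat non-negative measures by duality with a backward stochastic partial differential equation. This requires a degree of smoothness that grows with the dimension, a restriction lifted by \citet{BFS} with rough path methods. \citet{GGK} allow Lipschitz coefficients for discrete initial probability measures, and assume more regularity for general ones. The superposition principle of \citet{LSZ} gives uniqueness of probability valued solutions under Lipschitz and integrability conditions. It does not apply directly to a signed solution, whose positive and negative parts are not known in advance to be solutions. That obstacle is present even without noise; see \citet{AB}.

In this paper, uniqueness and mass conservation are both deduced from the identity
\begin{equation}\label{eq:intro}
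\chi_t(X_t(A))=\chi_0(A),
\end{equation}
where $\chi$ is any solution, $X$ denotes its characteristics and $A$ is any compact set. To prove \eqref{eq:intro}, we approximate the indicator of $X_t(A)$ by an explicit smooth function of finitely many characteristics, apply It\^o's formula, and use dominated convergence. The only regularity of $X_t$ that we need is the H\"older continuity given by Kolmogorov's criterion. The homeomorphism theorem, Sobolev spaces, dual equations and superposition principles are not used. As a by-product, the theorem holds without the monotonicity inequality and without any differentiability of the coefficients.

Section \ref{sec:description} fixes the setting. Existence is obtained in Section \ref{sec:existence} by a classical contraction argument. The new part is Section \ref{sec:main}, which contains \eqref{eq:intro} and the main result, Theorem \ref{thm:main}. Section \ref{sec:vorticity} returns to the vorticity equation, and the routine proofs are written out in the appendices.

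\section{Description of the problem}\label{sec:description}

Fix $T>0$ and $m_1,m_2\ge0$. Euclidean, Hilbert and Hilbert-Schmidt norms are all written $|\cdot|$, and $\rho(x,y)=\min(1,|x-y|)$. Let $M$ be the set of pairs $\bmu=(\mu^1,\mu^2)$ of non-negative Borel measures on $\R^d$ with masses $m_1$ and $m_2$. For such a pair we write
$$
\mu=\mu^1-\mu^2,\qquad \bar\mu=\mu^1+\mu^2 .
$$
The Hahn-Jordan decomposition $(\mu^+,\mu^-)$ of $\mu$ satisfies $\mu^+\le\mu^1$ and $\mu^-\le\mu^2$, but it may differ from $\bmu$. The signed measures whose Hahn-Jordan decomposition lies in $M$ form the set $SM(m_1,m_2)$.

Define a metric on $M$ by
$$
\gamma_2^2(\bmu,\bet)=\inf_{Q^1,Q^2}\int\rho^2\,d(Q^1+Q^2),
$$
where $Q^\tau$ ranges over the non-negative measures on $\R^d\times\R^d$ with marginals $\mu^\tau$ and $\eta^\tau$, called couplings. This metric is complete and separable, it induces weak convergence, and the finitely supported pairs are dense \citep[Theorems 6.9 and 6.18]{Villani}. \citet{RV} normalize couplings differently, which gives an equivalent metric.

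We work on a filtered probability space satisfying the usual conditions. Let $\M$ be the set of continuous adapted $M$-valued processes on $[0,T]$, up to indistinguishability, and put
$$
\gamma_{[0,t]}^2(\bmu,\bet)=E\sup_{s\le t}\gamma_2^2(\bmu_s,\bet_s).
$$
Since $M$ is complete, so is $(\M,\gamma_{[0,T]})$.

The noise $w$ consists of $d$ independent Wiener sheets relative to the filtration. Equivalently, it is a cylindrical Wiener process on $H=L^2(\R^d;\R^d)$. For an $H$-valued integrand $h$, we abbreviate $\int h_t(p)^\top w(dp,dt)$ to $h_t\,dw_t$. We use the standard calculus of this integral, including strong existence, uniqueness and finiteness of moments for It\^o equations with adapted, uniformly Lipschitz coefficients of linear growth \citep[Chapters 4 and 7]{DZ}.

\begin{rem}\label{rem:hyp}
Our standing hypotheses are as follows. The kernel $K:\R^d\times\R^d\to\R^d$ is bounded and Lipschitz. The kernel $\Gamma:\R^d\times\R^d\to\R^{d\times d}$ is square integrable in its second variable, and
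\begin{equation}\label{eq:gamma}
\int|\Gamma(x,p)-\Gamma(y,p)|^2dp\le C_\Gamma^2|x-y|^2 .
\end{equation}
All of these are among the hypotheses of \citet[Remark 2.4]{RV}. The letter $C$ denotes constants depending only on $d,T,m_1,m_2,K$ and $\Gamma$.
\end{rem}

Define $\sigma(x):H\to\R^d$ by $\sigma(x)h=\int\Gamma(x,p)h(p)dp$. Then \eqref{eq:gamma} says that $\sigma$ is Lipschitz for the Hilbert-Schmidt norm. Set
$$
G(x,y)=\sigma(x)\sigma(y)^*,\qquad U(x,\mu)=\int K(x,y)\mu(dy),
$$
and, for a smooth function $f$ on $\R^d$,
$$
L(\mu)f(x)=U(x,\mu)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\{G(x,x)\nabla^2f(x)\},
\qquad Df(x)=\sigma(x)^*\nabla f(x).
$$
The integral of $f$ against $\mu$ is written $\la\mu,f\ra$.

\begin{defn}\label{def:sol}
Let $\bchi\in\M$. We call $\bchi$, or $\chi=\chi^1-\chi^2$, a solution starting from $\nu$ if, for each $f\in C_c^\infty(\R^d)$, almost surely for all $t\le T$,
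\begin{equation}\label{eq:see}
\la\chi_t,f\ra=\la\nu,f\ra+\int_0^t\la\chi_s,L(\chi_s)f\ra\,ds+\int_0^t\la\chi_s,Df\ra\,dw_s .
\end{equation}
\end{defn}

\begin{rem}
\citet{RV} take test functions in $C_b^2(\R^d)$. Using fewer test functions can only strengthen a uniqueness statement. Nothing is lost for existence either: by Proposition \ref{prop:test}, equation \eqref{eq:see} extends to every $C^2$ function for which its integrals converge absolutely. This proviso is automatic on $C_b^2(\R^d)$ when $\sigma$ is bounded. For unbounded $\sigma$, it serves to give the equation a meaning.
\end{rem}

\section{Existence of solutions}\label{sec:existence}

The method of this section is not new. It goes back to \citet{Dobrushin} and \citet{MP}. Versions with a common noise appear in \citet{Dorogovtsev}, \citet{RV}, \citet{CF} and \citet{CM}.

Given $\bmu\in\M$, the drift $U(\cdot,\mu_t)$ is bounded and Lipschitz, uniformly in $t$ and $\omega$. The characteristics of $\bmu$ are the solutions of
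\begin{equation}\label{eq:char}
X^\mu_t(x)=x+\int_0^tU(X^\mu_s(x),\mu_s)\,ds+\int_0^t\sigma(X^\mu_s(x))\,dw_s,\qquad x\in\R^d .
\end{equation}

\begin{lemma}\label{lem:char}
For each $p\ge2$ there is a constant $C_p$ such that, for $\bmu,\bet\in\M$, $x,y\in\R^d$ and $t\le T$,
\begin{equation}\label{eq:moment}
E\sup_{s\le t}|X^\mu_s(x)-X^\eta_s(y)|^p\le C_p|x-y|^p+C_p\int_0^tE\gamma_2^p(\bmu_s,\bet_s)\,ds .
\end{equation}
Moreover, $X^\mu$ has a version which is continuous in $(t,x)$ and locally $\frac12$-H\"older in $x$, uniformly in $t\le T$.
\end{lemma}

We always use this version. For $\bnu\in M$, define $S_\bnu:\M\to\M$ by
$$
(S_\bnu\bmu)^\tau_t=\nu^\tau\circ(X^\mu_t)^{-1},\qquad\tau=1,2 .
$$

\begin{thm}\label{thm:exist}
For every $\bnu\in M$, the map $S_\bnu$ has exactly one fixed point $\Psi(\bnu)$, and $\Psi(\bnu)$ is a solution starting from $\nu$. The map $\Psi:M\to\M$ is Lipschitz. If $\bnu=(\sum_i a_i^+\delta_{x_i},\sum_i a_i^-\delta_{x_i})$, with finitely many real weights $a_i$, then $\Psi(\bnu)_t=(\sum_i a_i^+\delta_{r^i_t},\sum_i a_i^-\delta_{r^i_t})$, where $r$ is the unique solution of
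\begin{equation}\label{eq:particles}
dr^i_t=\sum_ja_jK(r^i_t,r^j_t)\,dt+\sigma(r^i_t)\,dw_t,\qquad r^i_0=x_i .
\end{equation}
\end{thm}

Both proofs are in Appendix \ref{app:exist}. The last two assertions show that $\Psi$ is the unique continuous extension to $M$ of the map given by the particle system \eqref{eq:particles}. It is therefore the map $\Psi$ of \citet[Theorem 3.4]{RV}.

\section{Fixed point representation, uniqueness and mass conservation}\label{sec:main}

We show that every solution is a fixed point of $S_\bnu$ and conserves mass. Let $\bchi$ be any solution starting from $\nu$, and write $X=X^\chi$ and $b_t=U(\cdot,\chi_t)$.

Our test functions depend on a point $z_0$, to be integrated against $\chi_t$, and on the positions $z_1,\dots,z_N$ of $N$ characteristics. For a smooth function $F$ of $z=(z_0,\dots,z_N)\in(\R^d)^{N+1}$, set
\begin{align*}
\cL_tF&=\sum_{i=0}^Nb_t(z_i)\cdot\nabla_{z_i}F
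+\frac12\sum_{i,j=0}^N\sum_{k,l=1}^dG_{kl}(z_i,z_j)\,\partial_{z_i^k}\partial_{z_j^l}F,\\
\cD F&=\sum_{i=0}^N\sigma(z_i)^*\nabla_{z_i}F .
\end{align*}
These are the drift and the noise coefficient in It\^o's formula for $N+1$ points moving according to \eqref{eq:char}. Let $R_t=(X_t(x_1),\dots,X_t(x_N))$, with $x_1,\dots,x_N$ fixed. Then
\begin{equation}\label{eq:ito}
d\la\chi_t,F(\cdot,R_t)\ra=\la\chi_t,\cL_tF(\cdot,R_t)\ra\,dt+\la\chi_t,\cD F(\cdot,R_t)\ra\,dw_t ,
\end{equation}
provided that $F$ has compact support in $z_0$, locally uniformly in $(z_1,\dots,z_N)$. This is It\^o's product rule, extended by linearity and density; see Proposition \ref{prop:ito}.

\begin{lemma}\label{lem:key}
Almost surely, for all $t\le T$ and all compact sets $A\subset\R^d$,
\begin{equation}\label{eq:key}
\chi_t(X_t(A))=\nu(A).
\end{equation}
\end{lemma}

\begin{proof}
First fix a non-empty compact set $A$. For $n\ge1$, use a grid to choose $N=O(n^{2d})$ points $x_1,\dots,x_N$ of $A$ such that each point of $A$ is within $n^{-2}$ of one of them. Let $R^n_t=(X_t(x_1),\dots,X_t(x_N))$. Fix once and for all a smooth function $\beta:\R\to[0,1]$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and put
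$$
k_n(v)=\frac{n}{(1+n^2|v|^2)^{d+1}},\qquad
u_n(z)=\sum_{i=1}^Nk_n(z_0-z_i),\qquad F_n=\beta(u_n).
$$
Since $k_n$ vanishes at infinity, \eqref{eq:ito} applies to $F_n$.

We claim that, for all $t$ and $y$,
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}u_n(y,R^n_t)=
\begin{cases}\infty,&y\in X_t(A),\\ 0,&y\notin X_t(A).\end{cases}
\end{equation}
If $y\in X_t(A)$, H\"older continuity gives $|y-X_t(x_i)|\le c/n$ for some $i$, where $c=c(\omega,A)$ is finite. That term alone contributes at least $n(1+c^2)^{-d-1}$. Otherwise $y$ is at a distance $\delta>0$ from the compact set $X_t(A)$, and the sum is at most $Nn(n\delta)^{-2d-2}=O(1/n)$. This proves \eqref{eq:limit}.

Next we bound the coefficients in \eqref{eq:ito}. Let $h(z)=k_n(v)$ with $v=z_0-z_i$, and put $\Sigma=\sigma(z_0)-\sigma(z_i)$. Since $\nabla_{z_i}h=-\nabla_{z_0}h$, only increments of $b_t$ and $\sigma$ appear:
\begin{equation}\label{eq:cancel}
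\begin{split}
\cL_th&=\{b_t(z_0)-b_t(z_i)\}\cdot\nabla k_n(v)+\tfrac12\operatorname{tr}\{\Sigma\Sigma^*\nabla^2k_n(v)\},\\
\cD h&=\Sigma^*\nabla k_n(v).
\end{split}
\end{equation}
Both increments are at most $C|v|$, while differentiation gives
$$
|v|\,|\nabla k_n(v)|+|v|^2|\nabla^2k_n(v)|\le Ck_n(v),
$$
with $C$ independent of $n$ by scaling. Thus $|\cL_th|+|\cD h|\le Ch$. Summing over $i$ gives $|\cL_tu_n|+|\cD u_n|\le Cu_n$, with the same constant. By the chain rule,
$$
\cL_tF_n=\beta'(u_n)\cL_tu_n+\tfrac12\beta''(u_n)|\cD u_n|^2,\qquad \cD F_n=\beta'(u_n)\cD u_n ,
$$
and therefore
\begin{equation}\label{eq:bound}
|\cL_tF_n|+|\cD F_n|\le C\,\mathbf 1_{\{1\le u_n\le2\}} .
\end{equation}

Now \eqref{eq:ito}, \eqref{eq:bound} and Doob's inequality yield
\begin{multline*}
E\sup_{t\le T}\big|\la\chi_t,F_n(\cdot,R^n_t)\ra-\la\nu,F_n(\cdot,R^n_0)\ra\big|^2\\
\le C\,E\int_0^T\big(\bar\chi_t\{y:1\le u_n(y,R^n_t)\le2\}\big)^2dt .
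\end{multline*}
The right side tends to $0$ by \eqref{eq:limit} and dominated convergence, since $\bar\chi_t$ has mass $m_1+m_2$. Along a subsequence, the supremum on the left then tends to $0$ almost surely. By \eqref{eq:limit} again, $F_n(\cdot,R^n_t)$ converges boundedly and everywhere to the indicator of $X_t(A)$. Hence, almost surely, \eqref{eq:key} holds for this $A$ and all $t$.

Finally, one null set serves for all finite unions of closed dyadic cubes. Any compact set $A$ is the intersection of a decreasing sequence $A_j$ of such unions, and $X_t(A_j)$ decreases to $X_t(A)$ by compactness and continuity. So \eqref{eq:key} holds for all compact sets at once.
\end{proof}

\begin{thm}\label{thm:main}
Assume the hypotheses of Remark \ref{rem:hyp}. Let $\nu\in SM(m_1,m_2)$ and $\bnu=(\nu^+,\nu^-)$. Then $\bchi=\Psi(\bnu)$ is the only solution starting from $\nu$. Almost surely, for all $t$, the pair $\bchi_t$ is the Hahn-Jordan decomposition of $\chi_t$; in particular $\chi_t\in SM(m_1,m_2)$.
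\end{thm}

\begin{proof}
By Theorem \ref{thm:exist}, $\Psi(\bnu)$ is a solution. Let $\bchi$ be any solution, and work on the event of Lemma \ref{lem:key}. If $B$ is a Borel set and $A\subset X_t^{-1}(B)$ is compact, then
$$
\nu(A)=\chi_t(X_t(A))\le\chi_t^+(B).
$$
By inner regularity, the supremum of $\nu(A)$ over these sets $A$ is $\nu^+(X_t^{-1}(B))$. Thus
$$
\nu^+\circ X_t^{-1}\le\chi_t^+\le\chi_t^1 .
$$
The outer measures both have mass $m_1$, so all three coincide. Reversing the signs gives $\nu^-\circ X_t^{-1}=\chi_t^-=\chi_t^2$. Hence $\bchi_t$ is the Hahn-Jordan decomposition of $\chi_t$, and $\bchi=S_\bnu\bchi$. The fixed point being unique, $\bchi=\Psi(\bnu)$.
\end{proof}

By uniqueness, the solutions for different values of $T$ agree on their common interval, so the theorem holds on $[0,\infty)$. It contains Theorem 4.6 of \citet{RV}, which has the same conclusion. That result also assumes that $K$ is differentiable in its first variable, that $G$ has bounded mixed second derivatives, and that the monotonicity inequality of their Lemma 4.5 holds.

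The proof of Lemma \ref{lem:key} draws on earlier ideas. The cancellation \eqref{eq:cancel}, applied to a negative power of the distance between two characteristics, is the starting point of the classical proof that a stochastic flow is injective \citep[Section 4.5]{Kunita}. Here one of the two points is integrated against the unknown solution. The nearest uniqueness argument that we know of is the one of \citet{GGK} for discrete initial measures, which also handles Lipschitz coefficients through functions of the distances between several points. Sums of inverse powers of the distances to a cloud of points are familiar from the interpolation method of \citet{Shepard}. What we believe to be new is the test function $\beta(u_n)$ and the resulting direct proof of \eqref{eq:key}. The error terms \eqref{eq:bound} are bounded and tend to zero at every point, so neither the sign nor the regularity of $\chi_t$ plays any role.

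\section{The two-dimensional vorticity equation as a special case}\label{sec:vorticity}

Take $d=2$ and $K(x,y)=K_\varepsilon(x-y)$, where $K_\varepsilon$ is a bounded Lipschitz regularization of the Biot-Savart kernel $x^\perp/(2\pi|x|^2)$. Given a viscosity $\kappa>0$, let
$$
\Gamma(x,p)=\sqrt{2\kappa}\,\varphi(x-p)\,I,\qquad \|\varphi\|_{L^2}=1,\qquad\nabla\varphi\in L^2 .
$$
A Gaussian $\varphi$ gives a model of the type studied by \citet{Kotelenez:1995}. Condition \eqref{eq:gamma} holds because $\|\varphi(x-\cdot)-\varphi(y-\cdot)\|_{L^2}\le\|\nabla\varphi\|_{L^2}|x-y|$, and
$$
L(\mu)f=U(\cdot,\mu)\cdot\nabla f+\kappa\Delta f .
$$
By Theorem \ref{thm:main}, every finite signed initial vorticity gives a unique solution, whose total positive and negative vorticities are constant. Lemma \ref{lem:key} becomes a form of Kelvin's circulation theorem: a compact region carried by the random flow always contains the same amount of vorticity.

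It matters that the viscous term is the It\^o correction of the common noise, since this is what produces \eqref{eq:cancel}. If the stochastic integral is deleted and $\kappa\Delta$ is kept, the equation is no longer of the form \eqref{eq:see}, and mass conservation can fail. For example, with $K=0$ and $x\ne y$, the heat flow starting from $\delta_x-\delta_y$ has total variation less than $2$ at all positive times.

\appendix

\section{Auxiliary results}\label{app:aux}

Here $\bchi$ is a solution and the notation is that of Section \ref{sec:main}. From the definitions,
\begin{equation}\label{eq:leibniz}
\cL_t(fg)=f\cL_tg+g\cL_tf+(\cD f,\cD g)_H,\qquad \cD(fg)=f\cD g+g\cD f .
\end{equation}
On functions of $z_0$ alone, $\cL_t$ and $\cD$ reduce to $L(\chi_t)$ and $D$.

\begin{prop}\label{prop:ito}
Let $F(z_0,r)$ be smooth on $\R^d\times\R^{dN}$. Suppose that the supports of the functions $F(\cdot,r)$ stay in a bounded set when $r$ does. Then \eqref{eq:ito} holds.
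\end{prop}

\begin{proof}
Let $F=f(z_0)g(r)$, with $f$ and $g$ smooth and compactly supported. The differential of $\la\chi_t,f\ra$ is given by \eqref{eq:see}, and $dg(R_t)=\cL_tg(R_t)\,dt+\cD g(R_t)\,dw_t$. The covariation of these two processes has density $(\la\chi_t,Df\ra,\cD g(R_t))_H$. It\^o's product rule and \eqref{eq:leibniz} give \eqref{eq:ito} for $F$, and hence for finite sums of such products.

Any $F\in C_c^\infty$ is a limit in $C^2$ of such sums with supports in a fixed compact set: approximate $F$ by polynomials in $C^2$ on a large cube, and multiply by a cutoff of product form equal to $1$ on the support of $F$. The coefficients are bounded on that cube, so the integrands in \eqref{eq:ito} converge uniformly and the formula passes to the limit.

In the general case, stop when $R$ leaves a closed ball, and multiply $F$ by a cutoff in $r$ equal to $1$ near that ball. The product is in $C_c^\infty$, so \eqref{eq:ito} holds up to the stopping time. Now let the radius tend to infinity.
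\end{proof}

The next result is used only to compare classes of test functions.

\begin{prop}\label{prop:test}
Equation \eqref{eq:see} holds for every $f\in C^2(\R^d)$ such that, almost surely,
$$
\sup_{t\le T}\la\bar\chi_t,|f|\ra+\int_0^T\big\{\la\bar\chi_t,|L(\chi_t)f|\ra+\la\bar\chi_t,|Df|\ra^2\big\}\,dt<\infty .
$$
\end{prop}

\begin{proof}
By mollification, \eqref{eq:see} holds on $C_c^2(\R^d)$. Apply it to $f\theta_n$, where $\theta_n=\theta(\cdot/n)$ and $\theta\in C_c^\infty$ is a fixed cutoff equal to $1$ near the origin. Since $b_t$ is bounded and $\sigma$ has linear growth, $\cL_t\theta_n$ and $D\theta_n$ are bounded uniformly in $n$. By \eqref{eq:leibniz},
$$
|\cL_t(f\theta_n)|\le C(|f|+|Df|+|\cL_tf|),\qquad |D(f\theta_n)|\le C(|f|+|Df|).
$$
Also $f\theta_n=f$ near any given point once $n$ is large. By dominated convergence, every term of \eqref{eq:see} converges to the corresponding term for $f$, the stochastic integral in probability.
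\end{proof}

\section{Proof of the existence results}\label{app:exist}

\begin{proof}[Proof of Lemma \ref{lem:char}]
As $K$ is bounded and Lipschitz, $|K(y,q)-K(y,q')|\le C\rho(q,q')$. Integrating against couplings and using the Cauchy-Schwarz inequality, we get
$$
|U(x,\mu_s)-U(y,\eta_s)|\le C|x-y|+C\gamma_2(\bmu_s,\bet_s).
$$
Let $e(t)$ be the left side of \eqref{eq:moment}, which is finite. Subtract the two equations \eqref{eq:char}. The H\"older and Burkholder-Davis-Gundy inequalities give
$$
e(t)\le C_p|x-y|^p+C_p\int_0^t\{e(s)+E\gamma_2^p(\bmu_s,\bet_s)\}\,ds ,
$$
and \eqref{eq:moment} follows from Gronwall's lemma.

Kolmogorov's criterion \citep[Theorem 1.4.1]{Kunita} states that a Banach space valued random field $Z$ on $\R^d$ with $E\|Z(x)-Z(y)\|^p\le c|x-y|^p$, for some $p>d$, has a version that is locally H\"older of every order less than $1-d/p$. Apply it in $C([0,T];\R^d)$ to $Z(x)=X^\mu_\cdot(x)$, using \eqref{eq:moment} with $\bet=\bmu$ and $p>2d$.
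\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Since $X^\mu$ is adapted and jointly continuous, $S_\bnu\bmu\in\M$. Let $\bnu,\bnu'\in M$ and $\bmu,\bet\in\M$. The map $(x,y)\mapsto(X^\mu_s(x),X^\eta_s(y))$ sends a coupling $Q^\tau$ of the $\tau$-th components of $\bnu$ and $\bnu'$ to a coupling of $(S_\bnu\bmu)^\tau_s$ and $(S_{\bnu'}\bet)^\tau_s$. Hence
$$
\gamma_{[0,t]}^2(S_\bnu\bmu,S_{\bnu'}\bet)\le\int E\sup_{s\le t}\rho^2(X^\mu_s(x),X^\eta_s(y))\,(Q^1+Q^2)(dx,dy).
$$
Bound the integrand by \eqref{eq:moment} with $p=2$ if $|x-y|\le1$, and by $1=\rho^2(x,y)$ otherwise. Taking the infimum over couplings gives
\begin{equation}\label{eq:contract}
\gamma_{[0,t]}^2(S_\bnu\bmu,S_{\bnu'}\bet)\le C\gamma_2^2(\bnu,\bnu')+C\int_0^t\gamma_{[0,s]}^2(\bmu,\bet)\,ds .
\end{equation}

With $\bnu'=\bnu$, iteration yields
$$
\gamma_{[0,T]}^2(S_\bnu^n\bmu,S_\bnu^n\bet)\le\frac{(CT)^n}{n!}\,\gamma_{[0,T]}^2(\bmu,\bet).
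$$
So a power of $S_\bnu$ is a contraction of the complete space $\M$, and $S_\bnu$ has exactly one fixed point. Taking $\bmu=\Psi(\bnu)$ and $\bet=\Psi(\bnu')$ in \eqref{eq:contract}, Gronwall's lemma shows that $\Psi$ is Lipschitz.

Let $\bchi=\Psi(\bnu)$ and $X=X^\chi$, so that $\chi_t=\nu\circ X_t^{-1}$. For $f\in C_c^\infty(\R^d)$, It\^o's formula reads
$$
f(X_t(x))=f(x)+\int_0^tL(\chi_s)f(X_s(x))\,ds+\int_0^tDf(X_s(x))\,dw_s .
$$
The integrands are bounded and jointly measurable. Integrating against $\nu(dx)$ and using the stochastic Fubini theorem gives \eqref{eq:see}.

Finally, for finitely supported $\bnu$ as in the statement, put $r^i_t=X_t(x_i)$. The relation $\bchi=S_\bnu\bchi$ is then the stated formula for $\Psi(\bnu)$, and \eqref{eq:char} becomes \eqref{eq:particles}. This system has Lipschitz coefficients, so its solution is unique.
\end{proof}

\end{document}
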